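\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Total screening in scalar electrodynamics]{Total screening of supercritical charges in massless scalar electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a supercritical external charge is totally screened in massless scalar electrodynamics. For arbitrary sources the ground state is unique and neutral. In spherical symmetry, the solutions issued from an open and dense set of finite energy data relax to neutral static states.
\end{abstract}

\maketitle

Scalar electrodynamics couples a charged spinless field to the Maxwell field. If a heavy charge is placed in the vacuum of the theory, its Coulomb field, with no scalar matter around it, is always a solution. Above a critical charge this solution is unstable and the scalar field condenses. For massive fields the effect was studied by Klein and Rafelski \cite{KR} and Migdal \cite{Mig}. For massless fields, Mandula \cite{Man} found in 1977 solutions of lower energy in which the condensate cancels the whole external charge, and not only its excess over the critical value. The question returned with the work of Aharony, Cuomo, Komargodski, Mezei and Raviv-Moshe \cite{A1,A2} on Wilson lines. They computed the spherically symmetric cloud numerically and argued that supercritical lines are always totally screened.

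Two statements are needed to justify this picture. The first is that the cloud exists, is neutral, and has the least energy among all fields. The second is that the time evolution, although conservative, does lead to a neutral static state. To our knowledge neither has been proved. We prove the first without symmetry, and the second for generic large data in spherical symmetry.

\medskip Throughout the paper $\lambda>0$, and $\rho\in C_c^\infty(\R^3)$ is a real function which may change sign. After a scaling, $\rho$ is supported in the open unit ball. We write $r=|x|$, $Z=\frac1{4\pi}\int\rho\,dx$ and $V=\frac{1}{4\pi|x|}*\rho$. The equations are
\begin{equation}\label{MKG}
\begin{cases}
D_t^2\phi-D_A^2\phi+\lambda|\phi|^2\phi=0,\\
\nabla\cdot E=\rho-\im(\bar\phi\,\Pi),\\
\nabla\times B-\partial_tE=\im(\bar\phi D_A\phi),
\end{cases}
\end{equation}
where $D_t=\partial_t+iv$, $D_A=\nabla-iA$, $\Pi=D_t\phi$, $E=-\partial_tA-\nabla v$ and $B=\nabla\times A$. A \emph{configuration} is a quadruple $(\phi,\Pi,A,E)$ on $\R^3$, with $A\in L^2_{loc}$, which satisfies the second equation in \eqref{MKG} and has finite energy
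$$H=\int_{\R^3}\Big(\frac12\big(|E|^2+|B|^2+|\Pi|^2+|D_A\phi|^2\big)+\frac\lambda4|\phi|^4\Big)dx .$$
Electrostatic solutions are the configurations $(u,ivu,0,-\nabla v)$ for which the real functions $u\in\dot H^1\cap L^4$ and $v\in\dot H^1$ solve
\begin{equation}\label{Stat}
\begin{cases}
-\Delta u+\lambda u^3=v^2u,\\
-\Delta v+u^2v=\rho .
\end{cases}
\end{equation}
Solutions of \eqref{Stat} are always understood in this class. The \emph{Coulomb solution} is $(0,V)$. We call $\rho$ \emph{supercritical} if $\int|\nabla\varphi|^2<\int V^2\varphi^2$ for some $\varphi\in C_c^\infty(\R^3)$. Since Hardy's inequality is sharp, this is the case when $|Z|>\frac12$.

\begin{thm}[Static screening]\label{T1}
Up to gauge transformations, $H$ has exactly one minimizer among all configurations. It is given by a smooth solution $(u,v)$ of \eqref{Stat}, which we call the ground state. If $\rho$ is not supercritical, it is the Coulomb solution. If $\rho$ is supercritical, it is the only solution with $u>0$, and
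$$\int_{\R^3}u^2v\,dx=\int_{\R^3}\rho\,dx .$$
In this case $ru\ge C^{-1}(\ln r)^{-1/2}$ and $r|v|\le C(\ln r)^{-1/(2\lambda)}$ for $r\ge2$ and some $C>0$.
\end{thm}

Our main results concern the evolution. Let $\rho$ and the fields be spherically symmetric. One can then take $A=0$, and with $\psi=r\phi$, $\eta=r\Pi$ the system \eqref{MKG} becomes
\begin{equation}\label{Rad}
\begin{cases}
D_t\psi=\eta,\qquad D_t\eta=\partial_r^2\psi-\lambda r^{-2}|\psi|^2\psi,\\[2pt]
Q(t,r)=\int_0^r\big(\sigma^2\rho-\im(\bar\psi\eta)\big)d\sigma,\qquad v(t,r)=\int_r^\infty \sigma^{-2}Q\,d\sigma .
\end{cases}
\end{equation}
Here $4\pi Q(t,r)$ is the total charge in the ball of radius $r$. We take data $U_0$ for $U=(\psi,\eta)$ in the complex space $X=H^1_0(0,\infty)\times L^2(0,\infty)$, that is $(\phi,\Pi)\in H^1\times L^2$. Solutions are global and conserve $\E=H/4\pi=\int_0^\infty\en\,dr$, where
$$\en=\frac12\big(|\partial_r\psi|^2+|\eta|^2\big)+\frac W{r^2},\qquad W=\frac12Q^2+\frac\lambda4|\psi|^4 .$$
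We denote by $\E_C$ the energy of the Coulomb solution, and by
$$\E_\infty(U_0)=\lim_{R\to\infty}\limsup_{t\to+\infty}\int_0^R\en(t,r)dr\le\E(U_0)$$
the energy which does not escape. A \emph{screened state} is a pair $e^{i\theta}(ru,ivru)$, $\theta\in\R$, where $(u,v)$ is a radial solution of \eqref{Stat} such that $u\not\equiv0$ and $Q(r)\to0$ as $r\to\infty$. \emph{Local convergence} means strong convergence in $H^1(0,R)\times L^2(0,R)$ for all $R$.

\begin{thm}[Relaxation]\label{T2}
Let $\rho$ be radial and $U_0\in X$. Then $\E_\infty(U_0)\le\E_C$, and the following alternative holds.

{\rm(a)} If $\E_\infty(U_0)<\E_C$, then any sequence $t_n\to+\infty$ has a subsequence along which $U(t_n)$ converges locally to a screened state of energy $\E_\infty(U_0)$. Moreover
\begin{equation}\label{Scr}
\lim_{r\to\infty}\limsup_{t\to+\infty}|Q(t,r)|=0 .
\end{equation}

{\rm(b)} If $\E_\infty(U_0)=\E_C$, then $U$ tends to the Coulomb solution in the mean: for all $R$, $\frac1T\int_0^T\int_0^R(|\partial_r\psi|^2+|\eta|^2)\,dr\,dt\to0$ as $T\to+\infty$.
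\end{thm}

Case (b) occurs, for instance when $U_0=0$. Above the critical charge it is exceptional.

\begin{thm}[Generic total screening]\label{T3}
Let $\rho$ be radial with $|Z|>\frac12$. Then case {\rm(a)} of Theorem \ref{T2} holds for an open and dense set of data in $X$.
\end{thm}

No smallness is assumed on $Z$, $\lambda$, or the data. The total charge $Q(t,\infty)$ is conserved and arbitrary, so \eqref{Scr} says that the radiation carries away exactly this amount. We record two consequences for radial supercritical $\rho$. The first is immediate, and the second is proved in Section \ref{SRel}.

\medskip (i) An explicit criterion - {\it Every solution whose energy is less than $\E_C$ satisfies \eqref{Scr}.}

\medskip (ii) Asymptotic stability of the cloud - {\it Let $(u,v)$ be the ground state and $\E_0$ its energy. There is $\E_1>\E_0$ such that, if $\E(U_0)<\E_1$, then $e^{i\theta(t)}U(t)\to(ru,ivru)$ locally as $t\to+\infty$, for suitable phases $\theta(t)$.}

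\medskip\noindent Both apply to truncations of the ground state at a large radius. Outside the range of (ii), we do not claim that the screened state in case (a) is independent of the subsequence, or that it is the ground state.

\medskip Without a source, global existence for \eqref{MKG} goes back to Eardley and Moncrief \cite{EM}. For the Maxwell--Klein--Gordon equations see also Klainerman and Machedon \cite{KM}, and Yang and Yu \cite{YY} for the decay of large solutions. Georgiev and Visciglia \cite{GV} constructed massive solitary waves in an external Coulomb potential. The results closest to Theorems \ref{T2} and \ref{T3} are those of Jia, Liu and Xu \cite{JLX} and Jia, Liu, Schlag and Xu \cite{JLSX}. For the radial quintic wave equation with a potential decaying faster than $r^{-2}$, they prove convergence to the set of steady states and, for generic potentials, the non-genericity of unstable limits. They use the energy channels of Duyckaerts, Kenig and Merle \cite{DKM}, which rest on the fact that solutions are almost free far from the origin. That fact is not available here. The Coulomb field is long range, a small exterior energy does not make the cubic terms small, and the Coulomb solution has infinitely many unstable modes.

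\medskip Section \ref{SMod} describes the model and its Cauchy theory. Theorem \ref{T1} is proved in Section \ref{SEx}. In Section \ref{SAp} we obtain scale invariant bounds for all large time limits, and we use them in Section \ref{SRel} to prove Theorem \ref{T2}. Theorem \ref{T3} is proved in Section \ref{SGen}.

\section{The model and its null form}\label{SMod}

The system \eqref{MKG} derives from the Lagrangian density
$$\frac12\big(|D_t\phi|^2-|D_A\phi|^2+|E|^2-|B|^2\big)-\frac\lambda4|\phi|^4-\rho v .$$
It governs the weak coupling limit of \cite{A1,A2}. A Wilson line of charge $q$ at coupling $e$ corresponds to $Z=e^2q/4\pi$, and the support of $\rho$ plays the role of the short distance cutoff.

For a solution of \eqref{Rad} we set $\partial_\pm=\partial_r\pm\partial_t$, $D_\pm=\partial_\pm\pm iv$, and
$$\alpha_\pm=\partial_r\psi\pm\eta,\qquad F_\pm=(\lambda|\psi|^2\mp iQ)\psi,\qquad \en_\pm=\frac12|\alpha_\pm|^2+\frac W{r^2} .$$
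Thus $\en=\frac12(\en_++\en_-)$, and the signs $+$ and $-$ refer to incoming and outgoing waves. From \eqref{Rad} we have $\partial_tQ=-\im(\bar\psi\partial_r\psi)$ and
\begin{equation}\label{Null}
D_\pm\psi=\alpha_\pm,\qquad D_\mp\alpha_\pm=r^{-2}F_\pm,\qquad\partial_\pm Q=r^2\rho\mp\im(\bar\psi\alpha_\pm).
\end{equation}
Consequently
\begin{equation}\label{Id}
\tfrac12\partial_\mp|\alpha_\pm|^2=r^{-2}\partial_\pm W-\rho Q .
\end{equation}
The time reversal $(\psi,\eta)(t)\mapsto(\bar\psi,-\bar\eta)(-t)$ preserves the system and exchanges $\en_+$ and $\en_-$. A \emph{ray} is a half-line $t\pm r=\mathrm{const}$, $r>0$. When we deal with \eqref{Rad}, constants $C$ depend only on $\lambda$, $\rho$ and a bound for the energy, unless otherwise stated.

\begin{lem}\label{LCauchy}
The system \eqref{Rad} defines a continuous flow on $X$ for $t\in\R$, which conserves $\E$. If two data agree on $[0,T]$, the solutions agree for $t\ge0$, $t+r\le T$, up to a phase depending only on $t$. Moreover, for every ray $\ell$,
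\begin{equation}\label{Basic}
|\psi|\le C\min(r^{\frac12},r^{\frac13}),\quad|Q|\le Cr,\quad|v|\le C(1+r)^{-\frac12},\quad\int_\ell\frac W{r^2}dr\le C .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LCauchy}]
By the Cauchy--Schwarz and Hardy inequalities, $|\psi|^2\le r\|\partial_r\psi\|_2^2$ and $|Q|/r+|v|\le C(1+\|\partial_r\psi\|_2\|\eta\|_2)$. Since $\partial_rv=-Q/r^2$, it follows that $U\mapsto(-iv\psi,-iv\eta-\lambda r^{-2}|\psi|^2\psi)$ is a continuous polynomial map on $X$. This gives local well-posedness, with persistence of $H^2\times H^1_0$ regularity. Identities can therefore be checked on regular solutions and extended by density.

Subtracting the two identities \eqref{Id} gives $\partial_t\en=\frac12\partial_r(\en_+-\en_-)$. Hence $\E$ is conserved, and solutions are global because $\frac d{dt}\|\psi\|_2\le\|\eta\|_2$. The energy flux through a ray is $\int_\ell\en_+dr$ or $\int_\ell\en_-dr$, which proves the last bound in \eqref{Basic}. The remaining ones follow from $|\psi|^3\le3\int_0^r|\psi|^2|\partial_r\psi|\le Cr$ and $|v|\le r^{-1/2}\|Q/r\|_2$.

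Finally, a time dependent phase replaces $v$ by $v-v(t,0)$. The nonlinearity at $r$ then depends only on the restriction of $U$ to $[0,r]$, and the usual energy estimate on a backward cone gives the second assertion.
\end{proof}

Integrating \eqref{Null} along rays we get, for all $t$, all $L>0$ and a.e.\ $r$,
\begin{equation}\label{Tr}
\alpha_\pm(t,r)=e^{\mp i\Theta_\pm(L)}\alpha_\pm(t\mp L,r+L)-\int_0^Le^{\mp i\Theta_\pm(\sigma)}\frac{F_\pm(t\mp\sigma,r+\sigma)}{(r+\sigma)^2}d\sigma,
\end{equation}
where $\Theta_\pm(\sigma)=\int_0^\sigma v(t\mp\sigma',r+\sigma')d\sigma'$. Since $|F_\pm|\le CW^{1/2}|\psi|\le CW^{3/4}$, H\"older's inequality and \eqref{Basic} give
\begin{equation}\label{J}
J_\pm(t,r):=\int_0^\infty\frac{|F_\pm(t\mp\sigma,r+\sigma)|}{(r+\sigma)^2}d\sigma\le Cr^{-1/4}.
\end{equation}
So $|\alpha_\pm|$ has a limit $g_\pm(c)$ at infinity along almost every ray $t\pm r=c$. By Fatou's lemma $g_\pm\in L^2(\R)$, and
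\begin{equation}\label{g}
|\alpha_\pm(t,r)|\le g_\pm(t\pm r)+J_\pm(t,r).
\end{equation}

Consider now a sequence of solutions with bounded energies. The first derivatives of $\psi$ and $Q$ are bounded in $L^\infty_tL^2(0,R)$ for all $R$. Along a subsequence, $(\psi,Q)$ thus converges locally uniformly in $\R\times[0,\infty)$. By \eqref{Basic}, $v$ converges locally uniformly in $\{r>0\}$, and by \eqref{Null}, $\alpha_\pm(t)$ converges weakly in $L^2$ for each $t$. We call the limits obtained in this way \emph{limit solutions}. They need not take values in $X$, but they have bounded energy and satisfy \eqref{Rad}, \eqref{Null} and \eqref{Basic}--\eqref{g}.

\section{Existence and neutrality of the ground state}\label{SEx}

Let $(u,v)$ be any solution of \eqref{Stat}. By Kato's inequality and the maximum principle,
\begin{equation}\label{Kato}
-\Delta|v|+u^2|v|\le|\rho|\quad\hbox{and}\quad|v|\le C(1+r)^{-1},
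\end{equation}
where $C$ depends only on $\rho$. Then $-\Delta|u|\le C|u|$, so $u$ is locally bounded and $u,v$ are smooth. Their local bounds depend only on $\lambda$, $\rho$ and $\|u\|_4$. We define
$$\mathcal L(u,v)=\int\Big(\frac12|\nabla u|^2+\frac\lambda4u^4+\rho v-\frac12|\nabla v|^2-\frac12u^2v^2\Big)dx .$$
The next identity is in the spirit of the splitting of Lassoued and Mironescu \cite{LM}.

\begin{lem}\label{LSplit}
The energy of a solution $(u,v)$ of \eqref{Stat} is
\begin{equation}\label{H0}
H_0=\int\Big(\rho v-\frac12|\nabla v|^2-\frac\lambda4u^4\Big)dx .
\end{equation}
If $u\not\equiv0$, it is less than the energy of the Coulomb solution. For any configuration,
\begin{equation}\label{Split}
\begin{split}
H=H_0&+\tfrac12\|E+\nabla v\|_2^2+\tfrac12\|B\|_2^2+\tfrac12\|\Pi-iv\phi\|_2^2+\tfrac\lambda4\big\||\phi|^2-u^2\big\|_2^2\\
&+\frac12\int\big(|D_A\phi|^2+(\lambda u^2-v^2)|\phi|^2\big)dx .
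\end{split}
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LSplit}]
By the diamagnetic inequality $|\phi|\in\dot H^1$, so $v\phi\in L^2$ by \eqref{Kato} and Hardy's inequality. We may thus test the Gauss law with $v$, and get
$$-\int E\cdot\nabla v+\int v\im(\bar\phi\,\Pi)=\int\rho v .$$
Expanding the squares gives \eqref{Split}, with $H_0$ defined by \eqref{H0}. For the configuration $(u,ivu,0,-\nabla v)$ all the terms after $H_0$ vanish, the last one by the first equation in \eqref{Stat}. Finally, $\int(\rho v-\frac12|\nabla v|^2)$ is maximal over $\dot H^1$ at $v=V$.
\end{proof}

\begin{proof}[Proof of existence and uniqueness in Theorem \ref{T1}]
If $\rho$ is not supercritical, the result follows from \eqref{Split} with $(u,v)=(0,V)$ and the diamagnetic inequality. Let $\rho$ be supercritical. We eliminate $v$ as in Benci and Fortunato \cite{BF}; see also Hebey and Truong \cite{HT} for the differentiation of the reduced functional.

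Let $I(u)=\sup_{v\in C_c^\infty}\mathcal L(u,v)$ on $\dot H^1\cap L^4$. This functional is coercive, since $I(u)\ge\mathcal L(u,0)$. It is weakly lower semicontinuous, as a supremum of such functionals. As $I(|u|)=I(u)$, it has a minimizer $u\ge0$. The supremum defining $I(u)$ is attained at a unique $v$ in the completion of $C_c^\infty$ for the form $\int(|\nabla v|^2+u^2v^2)$, and $v$ solves the second equation in \eqref{Stat}. Replacing $u$ by $u+s\varphi$, with $\varphi\in C_c^\infty$, perturbs this coercive form by a bounded form which is polynomial in $s$. The maximizer is then smooth in $s$, and differentiating $I(u+s\varphi)$ at $s=0$ gives the first equation in \eqref{Stat}. In the same way,
$$I(s\varphi)=I(0)+\frac{s^2}2\int\big(|\nabla\varphi|^2-V^2\varphi^2\big)dx+O(s^4).$$
Hence $u\not\equiv0$, and $u>0$ by the strong maximum principle.

For any solution with $u>0$, the operator $-\Delta+\lambda u^2-v^2$ is nonnegative, since it annihilates a positive function. By the diamagnetic inequality the last term in \eqref{Split} is nonnegative, so $H\ge H_0$. If equality holds, then $E=-\nabla v$, $\Pi=iv\phi$ and $\phi=\chi u$ with $|\chi|=1$. The last term in \eqref{Split} is then $\frac12\int u^2|D_A\chi|^2$. Thus $D_A\chi=0$, and the configuration is the image of $(u,ivu,0,-\nabla v)$ under the gauge transformation $\chi$. This proves both uniqueness statements.
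\end{proof}

\begin{proof}[Proof of neutrality in Theorem \ref{T1}]
We use $\Delta(r^{-1}f(\ln r))=r^{-3}(f''-f')$. Let $\beta=1/(2\lambda)$, $b>0$, and for $r\ge1$ let
$$\underline u=\frac1r\Big(\frac\beta{\ln r+b}\Big)^{1/2},\qquad\overline v=\frac1{r(\ln r+b+\beta+1)^\beta}.$$
The first function is the logarithmic profile known from V\'eron \cite{Ver}. A direct computation gives $\Delta\underline u\ge\lambda\underline u^3$ and $\Delta\overline v\le\underline u^2\overline v$. We choose $b$ so large that $\underline u\le u$ on $\{r=1\}$. Since $\Delta u\le\lambda u^3$, the function $\underline u-u$ has no positive maximum, and so $u\ge\underline u$ for $r\ge1$. By \eqref{Kato} and the maximum principle, $|v|\le C\overline v$ for $r\ge1$. These are the two stated bounds.

Let $\chi_R=\chi(\cdot/R)$ be a standard cutoff function. Since $rv\to0$, we have $\int|v\Delta\chi_R|\to0$. Testing \eqref{Kato} with $\chi_R$ shows that $u^2v\in L^1$. Testing the second equation in \eqref{Stat} with $\chi_R$ then gives $\int u^2v=\int\rho$.
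\end{proof}

\section{A priori bounds for large times}\label{SAp}

From now on $\rho$ is radial. We first bound the incoming energy that the source can create beyond radius $R$. The multiplier is a time dependent variant of the $r^p$ weights of Dafermos and Rodnianski \cite{DR}. Incoming and outgoing energies were used by Shen \cite{Sh} for defocusing waves without a source.

\begin{lem}\label{LIn}
Let $U_0\in X$, $R\ge1$, $R'>0$ and $t\ge T\ge0$. Then
\begin{gather}
\int_R^\infty\en_+(T)dr\le\int_0^\infty\min\Big(1,\frac{2r}{R+T}\Big)^2\en_+(0)dr+\frac CR,\label{A}\\
\int_0^{R'}\en(t)dr\le\int_0^R\en(T)dr+\frac12\int_R^\infty\en_+(T)dr+\frac CR+\frac{CR'^2}{(R+t-T)^2}.\label{B}
\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LIn}]
For times $t\le T$ let
\begin{equation}\label{f}
f(t,r)=\min\Big(1,\frac{2r}{R+T-t+r}\Big)^2 .
\end{equation}
Multiplying \eqref{Id} by $f$ and integrating in $r$, we find
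\begin{equation}\label{Wt}
\frac d{dt}\int_0^\infty f\en_+dr=\int_0^\infty\Big(-\frac12|\alpha_+|^2\partial_-f+W\partial_+\big(r^{-2}f\big)+f\rho Q\Big)dr .
\end{equation}
Where $f<1$ we have $\partial_-f\ge0$ and $\partial_+(r^{-2}f)=0$. Where $f=1$ we have $\partial_-f=0$ and $\partial_+(r^{-2}f)<0$. So the right-hand side is at most $C(R+T-t)^{-2}$. Integrating over $[0,T]$ gives \eqref{A}.

Now let $t\ge T$. By time reversal, and since $\en_-\le2\en$,
$$\frac12\int_R^\infty\en_-(T)dr\le\int_{R'}^\infty\en(t)dr+\frac{4R'^2\E}{(R+t-T)^2}+\frac CR .$$
By conservation of energy this is \eqref{B}.
\end{proof}

We let $T\to\infty$ in \eqref{A}, and $t\to\infty$, then $R'\to\infty$, in \eqref{B}. This gives
\begin{gather}
\limsup_{T\to\infty}\int_R^\infty\en_+(T)dr\le\frac CR,\label{A'}\\
\E_\infty\le\int_0^R\en(T)dr+\frac12\int_R^\infty\en_+(T)dr+\frac CR\label{B'}
\end{gather}
for $R\ge1$, the second inequality being valid for all $T\ge0$. In particular
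\begin{equation}\label{Low}
\liminf_{T\to\infty}\int_0^R\en(T)dr\ge\E_\infty-\frac CR .
\end{equation}
By \eqref{A'}, the infimum over $R$ and $T$ of the right-hand side of \eqref{B'} equals $\E_\infty$. Hence \emph{$\E_\infty$ is upper semicontinuous on $X$.}

\medskip We fix $U_0\in X$ and let $\Omega$ be the set of all limits of $U(T_n+\cdot)$, where $T_n\to+\infty$. For the locally uniform convergence of $(\psi,Q)$, this is a nonempty compact metric space on which time translations act continuously.

\begin{lem}\label{LOm}
If $U(T_n+\cdot)$ tends to an element of $\Omega$, then $U(T_n+t)$ converges locally for each $t$. Every element of $\Omega$ has energy $\E_\infty$. For such an element $\psi$, $Q$, $\alpha_\pm$ are $C^1$ in $\{r>0\}$, and
\begin{gather}
\alpha_\pm(t,r)=-\int_0^\infty e^{\mp i\Theta_\pm(\sigma)}\frac{F_\pm(t\mp\sigma,r+\sigma)}{(r+\sigma)^2}d\sigma,\label{Rep}\\
|\psi|+|Q|+r|v|+r|\alpha_\pm|+r^2|\nabla_{t,r}\alpha_\pm|\le C .\label{Sc}
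\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LOm}]
As $g_\pm\in L^2$, the translates $g_\pm(T_n+\cdot)$ tend to $0$ in $L^2_{loc}$. By \eqref{J} and \eqref{g}, the limit satisfies $|\alpha_\pm|\le Cr^{-1/4}$, and \eqref{Rep} follows from \eqref{Tr}. We write \eqref{Tr} for $U$ at time $T_n+t$. The first term has norm at most $o(1)+CR^{1/2}L^{-1/4}$ in $L^2(0,R)$. The second converges in $L^2(0,R)$, being dominated by $Cr^{-1/4}$. Since $L$ is arbitrary, the convergence is strong. By \eqref{Low} the limit has energy $\E_\infty$.

Now we consider an element of $\Omega$. By \eqref{A'}, $\int_R^{2R}W(t)dr\le CR$ for all $t$ and $R\ge1$, and so $\int_R^{2R}W^{3/4}dr\le CR$. Let $S(R)$ be the supremum of $W$ over $\R\times[R,2R]$. For $r\ge1$ we have $|\partial_rW|\le CW^{3/4}(|\alpha_+|+|\alpha_-|)$. With \eqref{Rep}, this gives
$$S(R)\le C+CR\sup_{t\in\R,\,r\ge R}\big(|\alpha_+|+|\alpha_-|\big)\le C+C\sum_{k\ge0}2^{-k}S(2^kR)^{3/4}.$$
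The first inequality shows that $S(R)\le CR^{3/4}$. So $N_\varepsilon=\sup_{R\ge1}S(R)/(1+\varepsilon R)$ is finite for $\varepsilon>0$. The second gives $N_\varepsilon\le C+CN_\varepsilon^{3/4}$, with $C$ independent of $\varepsilon$. Hence $W$ is bounded for $r\ge1$, and also for $r\le1$ by \eqref{Basic}.

It follows that $v$ and $\alpha_\pm$ are continuous and $O(r^{-1})$. By \eqref{Null}, $\psi$ and $Q$ are $C^1$, with $|\partial_t\psi|+|\partial_tQ|\le C/r$. Then $|\partial_tv|\le Cr^{-2}$ and $|\partial_t\Theta_\pm|\le C/r$. We can thus differentiate \eqref{Rep} in $t$, and $\partial_t\alpha_\pm$ is continuous and $O(r^{-2})$. By \eqref{Null} the same is true of $\partial_r\alpha_\pm$.
\end{proof}

We set $M(t,R)=\int_R^\infty\en(t)dr$. By \eqref{Rep} and \eqref{Sc}, $\alpha_\pm(t,r)$ and $M(t,R)$ are continuous functions on $\Omega$, and $RM(t,R)\le C$.

\section{Relaxation to static states}\label{SRel}

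We say that an element of $\Omega$ \emph{vanishes at infinity} if $\sup_{|t|\le r}|\psi(t,r)|\to0$ as $r\to\infty$. Since $|\partial_t\psi|\le C/r$, this property is invariant under time translations. It involves no condition on $Q$. We let $\Gamma_R=\{r\ge\max(R,|t|)\}$.

\begin{lem}\label{LRig}
An element of $\Omega$ which vanishes at infinity does not depend on $t$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LRig}]
We write a dot for $\partial_t$ and let $m(R)=\sup_{\Gamma_R}(|\dot\psi|+|\dot Q|)$, so that $m(R)\le C/R$. By translation invariance it suffices to prove that $m\equiv0$.

If $|t|\le r$, the points $(t,r+\sigma)$ and $(t\pm\sigma,r+\sigma)$ lie in $\Gamma_{r+\sigma}$. So $|\dot v|\le m(r)/r$ and $|\dot\Theta_\pm(\sigma)|\le m(r)\ln(1+\sigma/r)$ at $(t,r)$, and \eqref{Rep} gives $|\dot\alpha_\pm|\le Cm(r)/r$. We have
\begin{equation}\label{dot}
\partial_r\dot\psi=\tfrac12(\dot\alpha_++\dot\alpha_-),\qquad|\partial_r\dot Q|\le|\dot\psi||\eta|+|\psi||\dot\eta| .
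\end{equation}
Integrating from infinity, $m(R)\le C\int_R^\infty m(r)\,dr/r$. By Gronwall's lemma, if $m$ vanishes for large $R$, then $m\equiv0$.

Assume by contradiction that $m>0$ everywhere. Since $R^{1/2}m(R)\to0$, there are $R_n\to\infty$ such that $m(R_nr)\le2m_nr^{-1/2}$ for $r\ge1$, where $m_n=m(R_n)$. On $\Gamma_1$ we define $w_n(t,r)=m_n^{-1}\dot\psi(R_nt,R_nr)$.

By assumption and \eqref{Rep}, $|\psi|+r|\alpha_\pm|=o(1)$ uniformly on $\Gamma_{R_n}$. By \eqref{dot}, $\dot Q=o(m_n)$ uniformly on $\Gamma_{R_n}$, and so $\sup|w_n|\to1$. By \eqref{Null}, along a subsequence, $Q(R_n\cdot)\to q$ and $R_nv(R_n\cdot)\to q/r$ locally uniformly in $\Gamma_1$, where $q$ is a constant. Since $D_\pm\dot\psi=\dot\alpha_\pm\mp i\dot v\psi$, the $w_n$ are uniformly Lipschitz. Also $|w_n|\le2r^{-1/2}$. Hence a subsequence converges uniformly to some $w\not\equiv0$. Passing to the limit in the time derivative of \eqref{Rep}, by dominated convergence, we get
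\begin{equation}\label{Lin}
\Big(\partial_\pm\pm\frac{iq}r\Big)w=\pm iq\int_0^\infty\Big(1+\frac\sigma r\Big)^{\mp iq}\frac{w(t\mp\sigma,r+\sigma)}{(r+\sigma)^2}d\sigma
\end{equation}
in the interior of $\Gamma_1$.

Let $\|z\|_\gamma=\sup r^\gamma|z|$ for $\gamma>0$. A continuous solution $z$ of \eqref{Lin} with $\|z\|_\gamma<\infty$ is $C^1$, with $\|\nabla z\|_{\gamma+1}<\infty$, and $\dot z$ again solves \eqref{Lin}. Adding the two equations and integrating in $r$ also gives
$$\|z\|_\gamma\le\frac{|q|}{\gamma(\gamma+1)}\|z\|_\gamma .$$
Since $\|\partial_t^kw\|_{k+1/2}<\infty$ for all $k$, we get $\partial_t^kw=0$ for large $k$. Let $z$ be the last nonzero term in the sequence $w,\partial_tw,\dots$ It depends only on $r$, tends to $0$ at infinity, and solves $z''+q^2r^{-2}z=0$ by \eqref{Lin}. The exponents $\frac12\pm(\frac14-q^2)^{1/2}$ of this Euler equation have nonnegative real parts. So $z=0$, a contradiction.
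\end{proof}

\begin{lem}\label{LStat}
An element of $\Omega$ which vanishes at infinity is either the Coulomb solution or a screened state. In the second case its energy is less than $\E_C$, $|Q|$ is nonincreasing for $r\ge1$, and $RM(0,R)\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LStat}]
By Lemma \ref{LRig}, $\eta=iv\psi$ and $\im(\bar\psi\psi')=-\dot Q=0$. As $\psi$ solves a real linear second order equation, it is real up to a constant phase. Then $u=\psi/r$ and $v$ solve \eqref{Stat}, the origin being removable since the energy is finite.

Assume $\psi\not\equiv0$. The energy inequality comes from Lemma \ref{LSplit}. For $r\ge1$ the bounded function $w=rv$ satisfies $w''=r^{-2}\psi^2w$. So $w^2$ is convex, hence nonincreasing, and $w$ has a limit $q$. Since $\psi\to0$ we have $rw'\to0$, and $Q=w-rw'\to q$. Also $QQ'=-r^{-1}\psi^2(w^2-rww')\le0$.

In the variable $\tau=\ln r$,
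$$\psi_{\tau\tau}-\psi_\tau+(q^2+o(1))\psi=0 .$$
If $q\ne0$, both characteristic roots of the limit equation have positive real parts. A quadratic Lyapunov function then shows that $(\psi,\psi_\tau)$ is unbounded, which contradicts \eqref{Sc}. So $q=0$. Then $W\to0$, $r\alpha_\pm\to0$ by \eqref{Rep}, and $RM(0,R)\to0$.
\end{proof}

\begin{lem}\label{LMeas}
If $\mu$ is a translation invariant probability measure on $\Omega$, then $\mu$-almost every element vanishes at infinity.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LMeas}]
Let $K=\frac14(|\alpha_+|^2+|\alpha_-|^2)$, and let $\langle\cdot\rangle$ be the mean with respect to $\mu$. Means do not depend on $t$. Adding the two identities \eqref{Id} and averaging gives $\langle K\rangle'=r^{-2}\langle W\rangle'$ for $r\ge1$, that is
$$\frac d{dr}\langle r^2K-W\rangle=2r\langle K\rangle .$$
By \eqref{Sc}, $r^2K-W$ is bounded. Therefore
$$\Big\langle\iint_{\Gamma_1}K\,dt\,dr\Big\rangle=\int_1^\infty2r\langle K\rangle dr<\infty .$$
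Consider an element with $\iint_{\Gamma_1}K<\infty$, and let $R_n\to\infty$. The functions $R_n\alpha_\pm(R_n\cdot)$ tend to $0$ in $L^2(\Gamma_1)$. By \eqref{Sc}, along a subsequence, $(\psi,Q)(R_n\cdot)$ converges locally uniformly in $\Gamma_1$ to some $(\psi_*,Q_*)$. The second equation in \eqref{Null} is scale invariant, and in the limit it gives $(\lambda|\psi_*|^2-iQ_*)\psi_*=0$. Since $\lambda>0$, we get $\psi_*=0$. As $(R_n)$ is arbitrary, the element vanishes at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The limit points of the measures $\frac1T\int_0^T\delta_{U(t+\cdot)}dt$ as $T\to\infty$ are invariant probability measures on $\Omega$. By Lemmas \ref{LOm}, \ref{LStat} and \ref{LMeas} we get $\E_\infty\le\E_C$. If $\E_\infty=\E_C$, the only invariant measure is the Dirac mass at the Coulomb solution. Then $U(t+\cdot)$ lies in any given neighbourhood of this solution for a set of times of density one, and (b) follows from the strong convergence in Lemma \ref{LOm}.

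We now assume $\E_\infty<\E_C$. Every invariant measure is then carried by screened states. We claim that \emph{every} element $U_*$ of $\Omega$ vanishes at infinity.

Let $r_1\ge1$ and $R\ge2r_1$. Let $\chi(r)$ be $0$ on $[0,r_1]$, $1$ on $[2r_1,\infty)$, and affine in between. We write \eqref{Wt} for $U_*$ with the weight $\chi f$, where $f$ is as in \eqref{f}. The source term disappears, and the right-hand side is at most
$$\int_0^\infty\chi'f\frac W{r^2}dr\le\frac{16\,r_1M(t,r_1)}{(R+T-t)^2}.$$
By \eqref{Sc}, $\int\chi f\en_+dr\to0$ as $t\to-\infty$. We integrate over $(-\infty,T]$ and add the time reversed estimate for $\en_-$. Since $R+|t|\le2(R+|T-t|)$ when $|T|\le R$, we obtain
\begin{equation}\label{Sub}
\sup_{|T|\le R}RM(T,R)\le C\int_\R r_1M(t,r_1)\frac{R\,dt}{2(R+|t|)^2},
\end{equation}
with an absolute constant $C$.

The last integral is $\int_\Omega r_1M(0,r_1)d\mu_R$, where $\mu_R$ is the image of the probability measure $\frac12R(R+|t|)^{-2}dt$ under $t\mapsto U_*(t+\cdot)$. We choose $R_n\to\infty$ such that the left-hand side of \eqref{Sub} tends to its upper limit and $\mu_{R_n}$ converges to some $\mu$. A fixed translation changes the density $\frac12R(R+|t|)^{-2}$ by $O(1/R)$ in $L^1$, so $\mu$ is invariant. For all $r_1\ge1$,
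$$\limsup_{R\to\infty}\sup_{|T|\le R}RM(T,R)\le C\int_\Omega r_1M(0,r_1)d\mu .$$
The right-hand side tends to $0$ as $r_1\to\infty$, by Lemmas \ref{LStat} and \ref{LMeas} and dominated convergence. Since $\en\ge\frac\lambda4r^{-2}|\psi|^4$ and $|\partial_r\psi|\le C/r$, the claim follows.

By Lemma \ref{LStat}, $\Omega$ consists of screened states. With Lemma \ref{LOm}, this is the first assertion in (a). Finally, $\limsup_{t\to\infty}|Q(t,r)|=\max_\Omega|Q(0,r)|$. On the compact set $\Omega$ the continuous functions $|Q(0,r)|$ decrease to $0$ as $r\to\infty$. Dini's theorem gives \eqref{Scr}.
\end{proof}

\begin{proof}[Proof of consequence (ii)]
The ground state is radial by uniqueness, and $\E_0<\E_C$. By Theorem \ref{T2}, it suffices to show that a screened state with energy close enough to $\E_0$ is the ground state up to a phase.

Let $(u_n,v_n)$ define screened states whose energies tend to $\E_0$. By \eqref{Split} and the local bounds following \eqref{Kato}, $|u_n|\to u$ and $v_n\to v$ locally uniformly. Fix $R\ge1$ with $R|v(R)|<\frac12$. As in the proof of Lemma \ref{LStat}, $r|v_n|$ is nonincreasing for $r\ge1$. So for large $n$, $u_n$ has no zero in $[0,R]$, and $r|v_n|\le\frac12$ for $r\ge R$. If $u_n(r_n)=0$ for some $r_n>R$, we test the equation of $u_n$ with $u_n\mathbf 1_{\{r>r_n\}}$. Hardy's inequality gives $u_n=0$ for $r>r_n$, so $u_n\equiv0$, which is excluded. Thus $u_n$ has a sign, and $u_n=\pm u$ by Theorem \ref{T1}.
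\end{proof}

\section{Genericity of screening}\label{SGen}

In this section $|Z|>\frac12$. We shall disturb a solution in case (b) by a weak incoming pulse, timed to reach the source when the solution is close to the Coulomb one. We need the unstable modes of the Coulomb solution. They are discussed in \cite[Appendix A.2]{A2}, and we include a proof for our sources.

\begin{lem}\label{LMode}
There is a sequence $\omega_j\to0$, with $\im\omega_j>0$, such that for $\omega=\omega_j$ the solution of
\begin{equation}\label{Mode}
\varphi''+(\omega-V)^2\varphi=0,\qquad\varphi(0)=0,\quad\varphi'(0)=1,
\end{equation}
and its derivative tend to $0$ as $r\to\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LMode}]
Let $\nu=(Z^2-\frac14)^{1/2}$ and $\xi=-2i\omega$. The solution $\varphi_\omega$ of \eqref{Mode} is entire in $\omega$. For $r\ge1$ we have $V=Z/r$, and $\varphi_0=br^{1/2+i\nu}+\bar br^{1/2-i\nu}$ with $b\ne0$. When $\operatorname{Re}\xi>0$, the Whittaker function $f_\omega(r)=W_{-iZ,i\nu}(\xi r)$ is an exponentially decaying solution on $[1,\infty)$. By the connection formula \cite[\S13.14]{DLMF}, as $\xi\to0$,
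$$f_\omega=c_+(\xi r)^{\frac12+i\nu}+c_-(\xi r)^{\frac12-i\nu}+O(|\xi|^{\frac32}),\qquad c_\pm=\frac{\Gamma(\mp2i\nu)}{\Gamma(\frac12+iZ\mp i\nu)},$$
in $C^1[1,2]$. We write $\xi=e^z$ with $|\im z|<\frac\pi2$. The Wronskian of $f_\omega$ and $\varphi_\omega$ is
$$-2i\nu e^{z/2}\Big(c_+\bar b\,e^{i\nu z}-c_-b\,e^{-i\nu z}+O(|e^z|)\Big).$$
The leading term in the bracket is periodic. Since $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$, its zeros form a periodic sequence on the line
$$e^{-4\nu\im z}=\frac{\cosh\pi(Z+\nu)}{\cosh\pi(Z-\nu)} .$$
This quotient lies strictly between $e^{-2\pi\nu}$ and $e^{2\pi\nu}$, so the line lies inside the strip $|\im z|<\frac\pi2$. By Rouch\'e's theorem, the Wronskian has zeros $z_j$ in the strip with $\operatorname{Re}z_j\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The set $\{\E_\infty<\E_C\}$ is open by upper semicontinuity. Assume by contradiction that $\E_\infty=\E_C$ in a neighbourhood of some $U_0$. By the proof of Theorem \ref{T2}, there are $T_n\to\infty$ such that $U(T_n+\cdot)$ tends to the Coulomb solution. We fix $h\in C_c^\infty(0,1)$, $h\not\equiv0$. For small $\delta>0$, let $U_n$ be the solution with data
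$$U_0+\delta\big(h(\cdot-T_n),h'(\cdot-T_n)\big).$$
These data satisfy $\E_\infty=\E_C$. Along a subsequence, $U_n(T_n+\cdot)$ tends to a limit solution $U^\delta$. Below, $\psi,Q,v,\alpha_\pm,J_\pm,g_-$ refer to $U^\delta$. Constants may depend on $U_0$ and $h$, but not on $\delta$. By Lemma \ref{LCauchy}, $U^\delta$ is the Coulomb solution in $\{t+r\le0\}$.

\medskip\noindent{\it Step 1. The outgoing radiation is $O(\delta)$.} Since $\psi$ and $Q$ are bounded for bounded data in $X$, the initial densities satisfy
$$\en_{+,n}(0)\le2\en_+(0)+C\delta^2|h'(r-T_n)|^2+Cr^{-2}\mathbf 1_{\{r\ge T_n\}} .$$
By \eqref{A}, $\limsup_n\int_R^\infty\en_{+,n}(T_n+t)dr\le C\delta^2+C/R$ for all $t\in\R$ and $R\ge1$. Then \eqref{B'} gives
$$\liminf_{n\to\infty}\int_0^R\en_n(T_n+t)dr\ge\E_C-C\delta^2-\frac CR .$$
Next we apply \eqref{B} from the time $T_n-R_1$, with a large radius $R_1$. At that time $\en_n$ coincides on $[0,R_1]$ with the energy density of $U$. Letting $n\to\infty$ and then $R_1\to\infty$, we get for all $R'$
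$$\limsup_{n\to\infty}\int_0^{R'}\en_n(T_n+t)dr\le\E_C+C\delta^2 .$$
We subtract and use weak lower semicontinuity to obtain $\int_R^\infty|\alpha_-(t)|^2dr\le C\delta^2+C/R$. Letting $t\to\infty$ and then $R\to\infty$,
\begin{equation}\label{Out}
\|g_-\|_{L^2(\R)}\le C\delta .
\end{equation}

\medskip\noindent{\it Step 2. The incoming radiation is the pulse.} We write \eqref{Tr} for $\alpha_{+,n}(T_n+t,r)$ with $L=T_n+t$, and let $\zeta_n(t,r)=e^{-i\Theta_+(L)}$ be the phase factor in it. We have $D_-\zeta_n=0$. By \eqref{Basic}, $|\partial_r\zeta_n|\le\int\sigma^{-2}|Q_n|d\sigma\le Cr^{-1/2}$, the integral being taken along the ray beyond $r$. Also $\alpha_{+,n}(0,T_n+\cdot)\to2\delta h'$ in $L^2_{loc}$. In the limit we get a function $\zeta$ with $|\zeta|=1$, $D_-\zeta=0$ and $|\nabla\zeta|\le Cr^{-1/2}$, such that $\alpha_+-2\delta\zeta h'(t+r)=O(r^{-1/4})$. This difference solves the same transport equation as $\alpha_+$. Integrating from infinity, we see that it is continuous in $\{r>0\}$ and that
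\begin{equation}\label{In}
|\alpha_+-2\delta\zeta h'(t+r)|\le J_+ .
\end{equation}

\medskip\noindent{\it Step 3. A bound outside a light cone.} We claim that
\begin{equation}\label{Ext}
|\psi|\le C\delta r^{5/12}\quad\hbox{for }t-r\le-2 .
\end{equation}
We use the coordinates $a=r-t\ge2$ and $s=r+t$, and may assume $s\ge0$, so that $r\ge1$. Let $\Psi(a,s)=\frac12\int_0^s|\alpha_+(a,s')|ds'$. By \eqref{In}, $\Psi$ is Lipschitz in $s$, uniformly in $a$. On $\{s=0\}$ we have $\psi=0$ and $Q=Z$, so \eqref{Null} gives $|\psi|\le\Psi$ and $|Q-Z|\le\frac12\Psi^2$. Let $S_*\in(0,\infty]$ be maximal such that $\Psi\le1$ for all $a\ge2$ and $s<S_*$. With $\gamma=\frac1{12}$ and $c_0=\lambda+|Z|+1$, \eqref{In} gives for $s<S_*$
$$\Psi(a,s)\le C\delta s^\gamma+c_0\int_0^s\int_a^\infty\frac{\Psi(a',s')}{(a'+s')^2}da'ds' .$$
Let $G(a,s)=s^\gamma\exp\frac{Ns}{a+s}$, where $N=2c_0/\gamma$. Integrating first in $a'$,
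$$\int_0^s\int_a^\infty\frac{G(a',s')}{(a'+s')^2}da'ds'\le\frac1N\int_0^ss'^{\gamma-1}\exp\frac{Ns'}{a+s'}\,ds'\le\frac{G(a,s)}{2c_0}.$$
For $S<S_*$ the supremum of $\Psi/G$ over $\{a\ge2,\ 0<s\le S\}$ is finite, and hence at most $2C\delta$. So $\Psi\le C_1\delta s^\gamma$ for $s<S_*$. If $S_*<\infty$, maximality forces $C_1\delta S_*^\gamma\ge1$, and then \eqref{Basic} gives $|\psi|\le Cr^{1/3}\le C\delta s^\gamma r^{1/3}$ for $s\ge S_*$. Since $s\le2r$, this proves \eqref{Ext}.

\medskip\noindent{\it Step 4. Subexponential growth.} For $R\ge1$ let $y(\tau)=\sup_{r\ge R}r^{-5/12}|\psi(\tau+r,r)|$. This function is bounded by \eqref{Basic}, and $y(\tau)\le C\delta$ for $\tau\le-2$. Since $|F_\pm|\le CW^{1/2}|\psi|$, the Cauchy--Schwarz inequality and \eqref{Basic} give
$$J_-(\tau+r,r)\le Cy(\tau)r^{-1/12}\quad\hbox{for }r\ge R .$$
We integrate $D_-\psi=\alpha_-$ along incoming rays, starting from $t-r=-2$. With \eqref{g} we get, for $\tau\ge-2$,
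$$y(\tau)\le C\delta+\int_{-2}^\tau\big(g_-+CR^{-1/2}y\big)d\tau' .$$
Let $\kappa>0$, and choose $R=R(\kappa)$ large. By \eqref{Out} and Gronwall's lemma, $y(\tau)\le C_\kappa\delta e^{\kappa\tau^+}$, where $\tau^+=\max(\tau,0)$. We can estimate $J_+$ like $J_-$, since $t-r$ decreases along the ray which defines it. Hence
\begin{equation}\label{Far}
r^{-1/2}|\psi|+J_++J_-\le C_\kappa\delta r^{-1/12}e^{\kappa(t-r)^+}\quad\hbox{for }r\ge R(\kappa).
\end{equation}

To reach the axis, fix $t_0\in\R$. Let $P(r)$ and $\Lambda(r)$ be the $L^2$ norms of $\psi(\cdot,r)$ and of $(\alpha_+,\alpha_-)(\cdot,r)$ on $\{|t-t_0|\le1+r\}$. By \eqref{g}, \eqref{Out}, \eqref{In} and \eqref{Far}, $P(R)+\Lambda(R)\le C_\kappa\delta e^{\kappa t_0^+}$. By \eqref{Basic}, $|F_\pm|\le Cr|\psi|$. So \eqref{Tr} gives, for $r\le R$,
$$\Lambda(r)\le\Lambda(R)+C\int_r^RP(\sigma)\frac{d\sigma}\sigma,\qquad P(r)\le P(R)+\int_r^R\Lambda(\sigma)d\sigma .$$
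Inserting the first inequality in the second, $P(r)\le P(R)+R\Lambda(R)+C\int_r^RP$. By Gronwall's lemma,
\begin{equation}\label{Near}
P(r)+\frac{\Lambda(r)}{1+|\ln r|}\le C_\kappa\delta e^{\kappa t_0^+}\quad\hbox{for }0<r\le R(\kappa).
\end{equation}

\medskip\noindent{\it Step 5. The linear limit.} By Step 4, $\psi/\delta$ is bounded in $H^1_{loc}(\R\times[0,\infty))$. Along a sequence $\delta\to0$, it converges weakly to some $w$. Since $\psi\to0$, $U^\delta$ tends to the Coulomb solution, and $v\to V$ locally uniformly in $\{r>0\}$. Hence
$$(\partial_t+iV)^2w=\partial_r^2w,\qquad w(t,0)=0,\qquad w=0\ \hbox{ for }t+r\le0,$$
and $\alpha_+/\delta$ converges weakly to $\beta=(\partial_++iV)w$. We may assume that $\zeta$ converges locally uniformly. Its limit is annihilated by $\partial_--iV$, so for $r\ge1$ it equals $r^{iZ}\zeta_0(t+r)$ with $|\zeta_0|=1$. Let $k=2\zeta_0h'$. By \eqref{In} and \eqref{Far},
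\begin{equation}\label{Prof}
|\beta-r^{iZ}k(t+r)|\le C_\kappa r^{-1/12}e^{\kappa(t-r)^+}\quad\hbox{for }r\ge R(\kappa).
\end{equation}

Let $\im\omega>0$ and choose $\kappa<\im\omega$. By \eqref{g} and \eqref{Out}--\eqref{Near}, the transform $\hat w(r)=\int e^{i\omega t}w(t,r)dt$ is defined in $H^1_{loc}[0,\infty)$. It vanishes at $r=0$ and solves the equation in \eqref{Mode}, so it is a multiple of $\varphi_\omega$. By \eqref{Prof},
$$e^{i\omega r}\big(\hat w'-i(\omega-V)\hat w\big)=\int_0^\infty e^{i\omega s}\beta(s-r,r)ds=r^{iZ}\int_0^1e^{i\omega s}k(s)ds+O(r^{-1/12}).$$
For $\omega=\omega_j$ as in Lemma \ref{LMode}, the left-hand side tends to $0$ as $r\to\infty$. The entire function $\omega\mapsto\int_0^1e^{i\omega s}k(s)ds$ therefore vanishes at all the $\omega_j$. These accumulate at $0$, so $k\equiv0$. Since $|k|=2|h'|\not\equiv0$, this is a contradiction, and Theorem \ref{T3} is proved.
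\end{proof}

Attraction to stationary states through radiation has been established for other conservative field theories, for instance by Komech, Spohn and Kunze \cite{KSK} for a particle coupled to a wave field. The plan of first showing that large time limits do not radiate, and then classifying the solutions which do not radiate, is common to that line of work and to \cite{DKM,JLX}. The principle that a perturbation near an unstable state forces additional radiation, which underlies Section \ref{SGen}, is used in \cite{JLSX}.

\end{document}
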